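# Exact Maxwell–Jüttner statistics of a spinning particle gas at arbitrary rotation and in external fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the equilibrium statistical mechanics of an ideal gas of classical massive spinning particles in any stationary gravitational and electromagnetic background. No expansion in spin, angular velocity or field strength is made. The Liouville measure is found in closed form for an arbitrary mass function, which includes the magnetic moment. For minimal coupling, the local density of the partition function reduces to single integrals of Bessel functions. For particles of mass $m$ and spin $S$ in a rotating cylinder of radius $R$, we obtain the exact thermodynamic potential. Equilibrium exists precisely for $\Omega<1/(R+S/m)$. At this bound the partition function diverges logarithmically, and spin carries the fraction $S/(S+mR)$ of the angular momentum. For static spacetimes we derive a barometric formula and check it, to all orders in spin, in anti-de Sitter space.

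## 1. Introduction

A relativistic ideal gas in equilibrium obeys the Maxwell–Jüttner distribution [1]. If the gas rotates and its particles have spin, the spins tend to align with the angular velocity. The quantum theory of this effect is well developed in flat spacetime [2–4]. On curved backgrounds, a covariant kinetic theory of massive fermions is available at first order in $\hbar$ [5].

Classical spin offers a second route. Souriau [6] and Künzle [7] gave a Hamiltonian description of a spinning particle in general external fields, and Souriau associated Gibbs states with one-parameter symmetry groups. The rotating non-relativistic gas was treated in [8]. Kaparulin and Levin [9] obtained the distribution function of the rotating relativistic gas in flat spacetime without fields. They computed its thermodynamic potential to second order in the angular velocity, and named external fields as a direction for further work.

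Several related results have appeared since. In hydrodynamics with classical spin [10], Abboud, Gavassino, Singh and Speranza [11] studied the local generating function to all orders in the spin potential. They reduced the currents to one-dimensional integrals for a special choice of that potential. Drogosz, Florkowski and Mykhaylova [12] found the inequality that governs the convergence of this function. Zhou, Zhao and Sun [13] derived the exact invariant measure in an electromagnetic field, for flat spacetime and zero magnetic moment, and left the magnetic moment open. We know of no computation of the measure or the partition function that is exact in spin on a general gravitational background.

We solve three problems. The first is the invariant measure for an arbitrary metric, Maxwell field and multipole coupling, given by (9). The second is the partition function of minimally coupled particles on an arbitrary stationary background. It is given by (20) and (22), which are our main result. The third is the thermodynamics of the rotating cylinder in the whole range of admissible angular velocities, given by (23)–(27). In curved spacetime the particle model itself can lose positivity at very high energy. We deal with this by an invariant energy cut and bound its effect, which is exponentially small.

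Section 2 describes the model and its measure. Section 3 constructs the distribution function and determines when it exists. Section 4 performs the integration over spins and momenta. Sections 5 and 6 treat the rotating cylinder and static gravitational fields. Section 7 compares the results with earlier work.

## 2. Microscopic description

This section defines the model and derives its invariant measure. The speed of light and the Boltzmann constant equal one. The signature is $(-+++)$, round brackets denote the scalar product, and $[\nabla_\mu,\nabla_\nu]X^\rho=R^\rho{}_{\sigma\mu\nu}X^\sigma$.

A state of the particle consists of a point $x$, a future-directed unit timelike vector $u$, and a unit vector $c$ orthogonal to $u$, which is the direction of spin. We complete these to a positively oriented orthonormal frame $(u,e_1,e_2,e_3=c)$. The kinetic momentum and spin tensor are

$$p^\mu=Mu^\mu,\qquad S^{\mu\nu}=S\,(e_1^\mu e_2^\nu-e_2^\mu e_1^\nu).\tag{1}$$

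Here $S>0$ is the magnitude of spin, taken in [9] to be $\hbar\sqrt{s(s+1)}$. The mass function $M(x,u,c)$ is smooth and positive. The action of a particle of charge $q$ is the integral of the one-form

$$\Theta=(Mu_\mu+qA_\mu)\,dx^\mu+S\,(e_2,\nabla e_1).\tag{2}$$

This is the Souriau–Künzle model [6, 7]. A rotation of $e_1,e_2$ adds a closed form to $\Theta$. Hence $d\Theta$ is defined on the nine-dimensional space of states, and the trajectories are tangent to its kernel.

Minimal coupling means $M=m$. It gives the Mathisson–Papapetrou–Dixon equations with $S^{\mu\nu}p_\nu=0$, and in the absence of fields it is the model of [9] with the constraints solved. A gyromagnetic ratio $g$ is introduced by $M=m-(gq/4m)F_{\mu\nu}S^{\mu\nu}+\dots$

To compute $d\Theta$, define one-forms $E^a,\eta_i,\chi_A,\phi$, with $i=1,2,3$ and $A=1,2$, by

$$\begin{gathered}dx=E^0u+E^ie_i,\qquad \nabla u=\eta_ie_i,\\ \nabla e_1=\eta_1u+\phi\,e_2-\chi_1c,\qquad \nabla e_2=\eta_2u-\phi\,e_1-\chi_2c.\end{gathered}\tag{3}$$

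The derivatives of the mass function are defined by

$$dM=\nabla_\mu M\,dx^\mu+Mk_i\eta_i+\mu_A\chi_A,\qquad k=k_ie_i .\tag{4}$$

From (3) we have $d(u_\mu dx^\mu)=\eta_i\wedge E^i$ and

$$d(e_2,\nabla e_1)=\eta_1\wedge\eta_2-\chi_1\wedge\chi_2+(e_2,\nabla^2e_1).$$

The last term is a component of the curvature two-form. With $\tilde E^i=E^i-k_iE^0$, we therefore obtain

$$d\Theta=M\eta_i\wedge\tilde E^i+S\eta_1\wedge\eta_2-S\chi_1\wedge\chi_2-\mu_A\chi_A\wedge E^0+\mathcal F,\tag{5}$$

where the two-form $\mathcal F=\frac12\mathcal F_{\mu\nu}dx^\mu\wedge dx^\nu$ has components

$$\mathcal F_{\mu\nu}=qF_{\mu\nu}-\tfrac12R_{\mu\nu\rho\sigma}S^{\rho\sigma}+u_\nu\nabla_\mu M-u_\mu\nabla_\nu M .\tag{6}$$

The phase space consists of the states with $x$ on a spacelike hypersurface. It has dimension eight, and its Liouville form is $(d\Theta)^4/4!$. Only three of the $dx^\mu$ are independent on it, so each nonzero term contains all five forms $\eta_i,\chi_A$.

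The product $\chi_1\wedge\chi_2$ must come from the third term of (5), because $E^0\wedge E^0=0$. The product of the three $\eta_i$ comes either from three copies of the first term, or from one copy each of the first, second and last terms. Omitting wedge signs, we find

$$\frac{(d\Theta)^4}{4!}=SM^3\,\chi_1\chi_2\,\eta_1\eta_2\eta_3\Big(\tilde E^1\tilde E^2\tilde E^3-\frac{S}{M^2}\,\tilde E^3\mathcal F\Big).\tag{7}$$

Let $n$ be the future unit normal to the hypersurface and $dV$ its volume element. Relative to $n$, write $u=(\gamma,\boldsymbol u)$, $c=(c^0,\boldsymbol c)$ and $\mathcal B^i=\frac12\epsilon^{ijk}\mathcal F_{jk}$. The spin tensor splits as

$$S^{ij}=\epsilon^{ijk}s_k,\qquad \boldsymbol s=S(\gamma\boldsymbol c-c^0\boldsymbol u),\qquad S^{0i}=-S(\boldsymbol u\times\boldsymbol c)^i .\tag{8}$$

The form $\tilde E^1\tilde E^2\tilde E^3$ is the contraction of $u+k$ with the spacetime volume form. Indeed, both forms are annihilated by $u+k$ and equal one on $(e_1,e_2,e_3)$. We also have $\tilde E^3=(c+k_3u)_\mu dx^\mu$. Finally, $\eta_1\eta_2\eta_3$ is the invariant volume $d^3u/\gamma$, and $\chi_1\chi_2$ is the area element $d^2c$ of the spin sphere. With the constant normalization of [9], the Liouville measure is thus

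$$d\Gamma=\frac{2s+1}{(2\pi\hbar)^3}\,M^3W\,dV\,\frac{d^3u}{\gamma}\,\frac{d^2c}{4\pi},\qquad W=\gamma+k^0-\frac{S}{M^2}\,\boldsymbol{\mathcal B}\cdot(\boldsymbol c+k_3\boldsymbol u).\tag{9}$$

For a free particle in flat spacetime, $W=\gamma$, and (9) is the measure used in [9].

For minimal coupling, $k=0$. The form $E^3\wedge\mathcal F$ is the contraction of $\mathcal F_{12}u+\mathcal F_{20}e_1+\mathcal F_{01}e_2$ with the volume form, where the indices refer to the particle frame. This gives

$$W=-(n,V),\qquad V^\mu=u^\mu-\frac1{m^2}\Big(\tfrac12\mathcal F_{\rho\sigma}S^{\rho\sigma}u^\mu+S^{\mu\nu}\mathcal F_{\nu\rho}u^\rho\Big).\tag{10}$$

The vector $V$ is the known tangent to the world line [7], in the normalization selected by the Liouville form. In this normalization it is polynomial in $u$ and $S^{\mu\nu}$, which makes the later integration possible.

## 3. One-particle distribution function

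We now construct the Gibbs state and find when it can be normalized. Let a Killing vector $\xi$ preserve $A$ and $M$. Choose a time function $t$ with $\xi^\mu\partial_\mu t=1$ and spacelike level surfaces. The reservoir is a compact region $D$ of such a surface, carried along by $\xi$. We assume that $\xi$ is future-directed and timelike on $D$, and denote its norm by $|\xi|$.

Dragging the frames along $\xi$ defines a vector field $\hat\xi$ that preserves $\Theta$. The covariant derivative of $e_1$ along $\hat\xi$ is $e_1^\mu\nabla_\mu\xi$. The Noether charge $H=-\Theta(\hat\xi)$ is therefore

$$H=-M(\xi,u)-q(\xi,A)-\tfrac12S^{\mu\nu}\nabla_\mu\xi_\nu .\tag{11}$$

Since $\iota_{\hat\xi}d\Theta=dH$, the form $d\Theta$ is the sum of its restriction to the phase space and $dt\wedge dH$. Wherever $W\ne0$, the motion is the Hamiltonian flow of $H$, so it preserves $H$ and $d\Gamma$. The equilibrium distribution at temperature $T$ is

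$$f_0=\frac{e^{-H/T}}{z_0},\qquad z_0=\int_{x\in D}e^{-H/T}d\Gamma\equiv\int_D\zeta\,dV .\tag{12}$$

A gas of $N$ particles has number density $N\zeta/z_0$.

The restriction $x\in D$ has a dynamical meaning. Add $-U\,dt$ to $\Theta$, where $U\ge0$ is stationary and tends to infinity at the boundary of $D$. This replaces $H$ by $H+U$ and leaves $d\Gamma$ unchanged. Formula (12) is the limit in which $U$ is scaled to zero in the interior.

To study convergence, put $M=m$ and work in the local rest frame of $\xi$. There $\nabla_0\xi_i=|\xi|a_i$ and $\nabla_i\xi_j=|\xi|\epsilon_{ijk}\omega_k$, where $\boldsymbol a$ and $\boldsymbol\omega$ are the acceleration and vorticity of the Killing flow. Let $\boldsymbol\beta$ and $\gamma_\xi$ be the velocity and Lorentz factor of the particle in this frame.

Define the polarization vector $P$, orthogonal to $u$, by $\frac12S^{\mu\nu}\nabla_\mu\xi_\nu=T(P,c)$. Up to the factor $S/T$, it is the magnetic part of $\nabla\xi$ in the particle rest frame. Its components in that frame and its length $P$ are

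$$\begin{gathered}\boldsymbol P=\frac{S|\xi|\gamma_\xi}{T}\Big[\boldsymbol\omega+\boldsymbol\beta\times\boldsymbol a-\frac{\gamma_\xi}{\gamma_\xi+1}(\boldsymbol\beta\cdot\boldsymbol\omega)\boldsymbol\beta\Big],\\ P=\frac{S|\xi|\gamma_\xi}{T}\sqrt{|\boldsymbol\omega+\boldsymbol\beta\times\boldsymbol a|^2-(\boldsymbol\beta\cdot\boldsymbol\omega)^2}.\end{gathered}\tag{13}$$

The expression under the root is at most $a^2+\omega^2+2|\boldsymbol a\times\boldsymbol\omega|$. This value is approached when $\boldsymbol\beta$ tends to a suitable unit vector orthogonal to $\boldsymbol a$ and $\boldsymbol\omega$. The same maximization was performed in [12]. It follows that

$$H\ge m|\xi|(1-\alpha)\gamma_\xi-q(\xi,A),\qquad \alpha=\frac Sm\sqrt{a^2+\omega^2+2|\boldsymbol a\times\boldsymbol\omega|}.\tag{14}$$

The weight $W$ grows at most polynomially. Hence (12) converges absolutely, at every temperature, if $\alpha<1$ throughout $D$. The same argument covers any mass function $M\ge M_0>0$ for which $M$ and $W$ grow at most polynomially, with $m$ replaced by $M_0$.

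Conversely, let $M=m$ and $\alpha>1$ at an interior point. For an open set of positions, velocity directions and rest-frame spin directions, $H$ then tends to $-\infty$ linearly in $\gamma_\xi$. Along each such ray, $W$ is a Laurent polynomial in the exponential of the rapidity, with coefficients analytic in the directions. We exclude the degenerate case in which $W$ vanishes identically at some position. Then $W$ cannot cancel the growth of $e^{-H/T}$, and the integral diverges. Thus equilibrium is impossible where $\alpha>1$, even though $\xi$ is timelike there.

It remains to consider the sign of $W$. Assume $\alpha<1$, and let $H_*$ be the infimum of $H$ over the states with $x\in D$ and $W\le0$. If there are no such states, put $H_*=\infty$. The sets $H+U\le h$ with $h<H_*$ are compact and invariant, and $W>0$ on them. The restriction of (12) to $H<H_*$ is therefore a positive equilibrium measure. Its normalizing factor $z_*$ satisfies

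$$|z_0-z_*|\le e^{-H_*/2T}\int e^{-H/2T}\,|d\Gamma| ,\tag{15}$$

and the integral on the right is finite.

For $M=m$ we can estimate $H_*$. We have $|\boldsymbol c|\le\gamma$, and the components of $S^{\mu\nu}$ do not exceed $S\gamma$. Hence

$$W\ge\gamma\Big[1-\frac{S|q\boldsymbol B|}{m^2}-\frac{S^2\mathcal R\gamma}{m^2}\Big],\tag{16}$$

where $\boldsymbol B$ is the magnetic field and $\mathcal R$ is a numerical multiple of the largest curvature component on $D$. Suppose that $S|q\boldsymbol B|<m^2$ on $D$. In flat spacetime, $H_*=\infty$ and no cut is needed. In curved spacetime, $W\le0$ requires

$$\gamma\ge\gamma_*=\frac{m^2-S\max|q\boldsymbol B|}{S^2\mathcal R}.$$

By (14), $H_*$ grows at least linearly with $\gamma_*$, so (15) is exponentially small in $\gamma_*$. The possible change of sign belongs to the ultra-relativistic regime in which these equations of motion are known to break down [14]. Below we compute $z_0$ exactly.

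## 4. Integration over spins and momenta

In this section $M=m$ and $\alpha<1$. We reduce the five-dimensional integral defining $\zeta$ to a single quadrature. Introduce

$$\begin{gathered}b^\mu=\frac{m\xi^\mu}{T},\qquad b=\frac{m|\xi|}{T},\qquad w_{\mu\nu}=\frac ST\nabla_\mu\xi_\nu,\\ \mathcal G(b,w)=\int\frac{d^3u}{\gamma}\frac{d^2c}{4\pi}\exp\Big[b_\mu u^\mu+\frac{w_{\mu\nu}S^{\mu\nu}}{2S}\Big].\end{gathered}\tag{17}$$

We regard $\mathcal G$ as a function of an arbitrary future timelike vector $b^\mu$ and an arbitrary antisymmetric tensor $w_{\mu\nu}$. By the estimate leading to (14), it is analytic for $\alpha<1$ and may be differentiated under the integral sign.

The spin term in the exponent equals $(P,c)$. Let $\hat P$ be the unit vector along $P$, and let $i_l$ be the modified spherical Bessel functions, with $i_0(P)=\sinh P/P$. The standard integrals over the sphere are

$$\int\frac{d^2c}{4\pi}e^{(P,c)}\{1,\ c^\mu,\ c^\mu c^\nu\}=\Big\{i_0,\ \ i_1\hat P^\mu,\ \ \frac{i_1}{P}(g^{\mu\nu}+u^\mu u^\nu)+i_2\hat P^\mu\hat P^\nu\Big\}.\tag{18}$$

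The key step is to integrate over momenta in the canonical frame of $w$, rather than in the rest frame of the gas. Unless $w$ is null, there is an orthonormal frame in which its only independent components are $w_{0z}=w_E$ and $w_{xy}=w_B$. In this frame put

$$u=(\gamma_\perp\cosh Y,\ \rho\cos\varphi,\ \rho\sin\varphi,\ \gamma_\perp\sinh Y),\qquad\gamma_\perp=\sqrt{1+\rho^2}.$$

Then $d^3u/\gamma=\rho\,d\rho\,d\varphi\,dY$.

The invariant $\frac12w_{\mu\nu}w^{\mu\nu}$ is the difference of the squared magnetic and electric parts of $w$ in any frame. In the particle rest frame the electric part is $wu$. Therefore

$$P^2=\tfrac12w_{\mu\nu}w^{\mu\nu}+(wu,wu)=w_B^2+\lambda^2\rho^2,\qquad\lambda^2=w_E^2+w_B^2 .\tag{19}$$

This depends on neither $Y$ nor $\varphi$. Let $b_\parallel$ and $b_\perp$ be the lengths of the projections of $b^\mu$ on the $(0,z)$ and $(x,y)$ planes. After shifts of $Y$ and $\varphi$,

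$$b_\mu u^\mu=-b_\parallel\gamma_\perp\cosh Y+b_\perp\rho\cos\varphi .$$

Both integrations give Bessel functions, and we obtain

$$\mathcal G=4\pi\int_0^\infty\rho\,d\rho\;K_0(b_\parallel\gamma_\perp)\,I_0(b_\perp\rho)\;i_0\Big(\sqrt{w_B^2+\lambda^2\rho^2}\Big).\tag{20}$$

The parameters follow by equating, in the canonical frame and in the rest frame of $b^\mu$, the two invariants of $w$, the norm of $b^\mu$, and $(wb,wb)=w_E^2b_\parallel^2+w_B^2b_\perp^2$. With $\Lambda^4=(\omega^2-a^2)^2+4(\boldsymbol a\cdot\boldsymbol\omega)^2$, they are

$$\lambda=\frac{Sb}{m}\Lambda,\qquad w_B^2=\frac{S^2b^2}{m^2}\,\frac{\Lambda^2+\omega^2-a^2}{2},\qquad b_{\parallel,\perp}^2=b^2\,\frac{a^2+\omega^2\pm\Lambda^2}{2\Lambda^2}.\tag{21}$$

These relations give $\alpha=\lambda/(b_\parallel-b_\perp)$. The integrand of (20) thus decays exponentially exactly when $\alpha<1$, as required by (14).

By (10), the weight $W$ is a polynomial in $u^\mu$ and $S^{\mu\nu}$, and each factor can be generated by differentiating (17). Define the commuting operators

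$$\hat u^\mu=\frac{\partial}{\partial b_\mu},\qquad\hat S^{\mu\nu}=S\frac{\partial}{\partial w_{\mu\nu}},\qquad\hat{\mathcal F}_{\mu\nu}=qF_{\mu\nu}-\tfrac12R_{\mu\nu\rho\sigma}\hat S^{\rho\sigma}.$$

Our convention is that $\partial/\partial w_{\mu\nu}$ maps $\frac12w_{\rho\sigma}X^{\rho\sigma}$ to $X^{\mu\nu}$ for antisymmetric $X$. With $C=(2s+1)m^3/(2\pi\hbar)^3$, the density of the partition function is

$$\boxed{\;\zeta=-C\,e^{q(\xi,A)/T}\,n_\mu\Big[\hat u^\mu-\frac1{m^2}\Big(\tfrac12\hat{\mathcal F}_{\rho\sigma}\hat S^{\rho\sigma}\hat u^\mu+\hat S^{\mu\nu}\hat{\mathcal F}_{\nu\rho}\hat u^\rho\Big)\Big]\mathcal G(b,w).\;}\tag{22}$$

For $\lambda>0$, the integrand of (20) is smooth in $b^\mu$ and $w_{\mu\nu}$, so (22) is a finite sum of single integrals of Bessel functions. Points with $\lambda=0$ follow by continuity. Further applications of $\hat u$ and $\hat S$ give all moments of momentum and spin.

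Formula (22) holds on every stationary background and to all orders in $S$. At given $b^\mu$, $w_{\mu\nu}$ and $(\xi,A)$, it is exactly of first degree in the Maxwell and Riemann tensors. Their derivatives do not occur.

## 5. Thermodynamics of rotating gas

We apply these formulas to a cylinder of radius $R$ and volume $\mathcal V$ that rotates about its axis in flat spacetime. Here $t$ is the inertial time, and $\xi=\partial_t+\Omega(x\partial_y-y\partial_x)$. Without fields, (11) is the energy minus $\Omega$ times the total angular momentum. The dimensionless parameters are

$$\theta=T/m,\qquad v=\Omega R,\qquad\sigma=S\Omega/m .$$

The laboratory frame is canonical for $w$. At distance $r$ from the axis, $w_E=0$, $w_B=\sigma/\theta$, $b_\parallel=1/\theta$ and $b_\perp=\Omega r/\theta$. The operator in (22) reduces to $-\partial/\partial b_\parallel$, and

$$\zeta=4\pi C\int_0^\infty\rho\,d\rho\,\gamma_\perp K_1(\gamma_\perp/\theta)\,I_0(\Omega r\rho/\theta)\,i_0(\sigma\gamma_\perp/\theta).$$

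The average of $I_0(\Omega r\rho/\theta)$ over the cross-section is $2\theta I_1(v\rho/\theta)/(v\rho)$. The exact partition function is therefore

$$z_0=\frac{8\pi C\mathcal V\theta^2}{v\sigma}\int_0^\infty d\rho\;K_1\Big(\frac{\gamma_\perp}{\theta}\Big)I_1\Big(\frac{v\rho}{\theta}\Big)\sinh\frac{\sigma\gamma_\perp}{\theta}.\tag{23}$$

For large $N$, it determines the thermodynamic potential $\Phi$, the angular momentum per particle $j$, and the mean spin:

$$\Phi=-NT\Big(\ln\frac{z_0}{N}+1\Big),\qquad j=\frac T\Omega(v\partial_v+\sigma\partial_\sigma)\ln z_0,\qquad\langle s_z\rangle=\frac T\Omega\,\sigma\partial_\sigma\ln z_0 .\tag{24}$$

Put $\delta=1-v-\sigma$. At large $\rho$, the integrand of (23) equals

$$\frac{\theta}{4\sqrt v\,\rho}\,e^{-\delta\rho/\theta}\big[1+O(1/\rho)\big],$$

uniformly for $v$, $\sigma$ and $\theta$ in compact sets of positive numbers. The integral converges if and only if $\delta>0$. The limiting angular velocity and the behavior of $z_0$ as $\delta\to0$ are

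$$\Omega_c=\frac1{R+S/m},\qquad z_0=\frac{2\pi C\mathcal V\theta^3}{\sigma v^{3/2}}\Big[\ln\frac1\delta+O(1)\Big].\tag{25}$$

The wall must stay inside the light cylinder by more than the Møller radius $S/m$ [15]. The Taylor coefficients of (23) in $\Omega$ are non-negative, so $\Omega_c$ is also the radius of convergence of the slow-rotation series.

The operators $v\partial_v$ and $\sigma\partial_\sigma$ multiply the integrand by $v\rho/\theta+O(1)$ and $\sigma\rho/\theta+O(1)$. They therefore replace the bracket in (25) by $v/\delta$ and $\sigma/\delta$, with errors $O(\ln(1/\delta))$. As $\Omega\to\Omega_c$, formulas (24) give

$$j\sim\frac{T}{(\Omega_c-\Omega)\ln(1/\delta)},\qquad\frac{\langle s_z\rangle}{j}\longrightarrow\frac{S}{S+mR}.\tag{26}$$

The limiting share of spin does not depend on temperature. For a spinless gas, $\sinh(\sigma\gamma_\perp/\theta)/\sigma$ is replaced by $\gamma_\perp/\theta$, and the same estimate gives $z_0\propto1/\delta$. Any nonzero spin thus turns the pole into a logarithm. No finite order of the expansion in spin shows this.

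Finally, we add a uniform axial magnetic field $B$ and an arbitrary magnetic moment. Let $A=\frac B2(x\,dy-y\,dx)$ and $M=M(s_z)$, with $M(0)=m$ and $M'(0)=-gqB/2m$. We take $M\ge M_0>0$, with $M$ and $M'$ bounded, and $\Omega(R+S/M_0)<1$.

By (8), $s_z=S\gamma_\perp\tau$, where $\tau=(\hat P,c)$ and $\hat P=(u_z,0,0,\gamma)/\gamma_\perp$. At fixed $u$, the variable $\tau$ is uniform on $[-1,1]$ with respect to $d^2c$. Equations (3) and (4) give

$$k_3=0,\qquad Mk^\mu=M'\,(u^xS^{\mu y}-u^yS^{\mu x}).$$

At fixed $u$ and $\tau$, the energy $H$ is constant and $W$ is of first degree in $c$. We may therefore replace $c$ by its average $\tau\hat P$. Using (8), we find

$$W\to\gamma\Big[1+\frac{S\tau}{\gamma_\perp}\Big(\frac{\rho^2M'}{M}-\frac{qB}{M^2}\Big)\Big].$$

The integrals over $Y$ and $\varphi$ are the same as before. With $M$ and $M'$ evaluated at $S\gamma_\perp\tau$, the result is

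$$\begin{aligned}\zeta={}&\frac{2\pi(2s+1)}{(2\pi\hbar)^3}\,e^{qB\Omega r^2/2T}\int_0^\infty\!\rho\,d\rho\int_{-1}^1\!d\tau\;M^3\Big[\gamma_\perp+S\tau\Big(\frac{\rho^2M'}{M}-\frac{qB}{M^2}\Big)\Big]\\&\times K_1\Big(\frac{M\gamma_\perp}{T}\Big)I_0\Big(\frac{M\Omega r\rho}{T}\Big)e^{\Omega S\gamma_\perp\tau/T}.\end{aligned}\tag{27}$$

This formula contains the Barnett and Zeeman effects together, to all orders in $\Omega$ and $B$.

## 6. Gas in a static gravitational field

For a static spacetime, the derivatives in (22) can be evaluated in a short form. We take $M=m$, choose slices orthogonal to $\xi$, and direct the $z$ axis along $\boldsymbol a$. Then $\boldsymbol\omega=0$ and $\alpha=Sa/m$. By (13), $P=\alpha b\rho$, and $\hat P$ is the purely spatial unit vector along $\boldsymbol u\times\boldsymbol a$.

The slices have zero extrinsic curvature. Hence $R_{jk0l}=0$, and $R_{jklm}$ is their intrinsic curvature. In three dimensions, $\frac14\epsilon^{ijk}\epsilon^{nlm}R_{jklm}=-G^{in}$, where $G$ is the Einstein tensor of the slice. Formula (9) becomes

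$$W=\gamma-\frac{S}{m^2}\big(q\boldsymbol B\cdot\boldsymbol c+G^{ij}c_is_j\big).\tag{28}$$

By (8) and (18), the spin integral of $c_is_j$ is $S\gamma\,[(i_1/P)\delta_{ij}+i_2\hat P_i\hat P_j]$. Averaging over $\varphi$ turns $\hat P_i$ into zero and $\hat P_i\hat P_j$ into $\frac12(\delta_{ij}-\delta_{iz}\delta_{jz})$. In terms of the Ricci tensor of the slice, $\operatorname{tr}G=-{}^3\!R/2$ and $\operatorname{tr}G-G_{zz}=-{}^3\!R_{zz}$. Integration over $Y$ then gives the barometric formula

$$\zeta=4\pi Ce^{q(\xi,A)/T}\int_0^\infty\!\rho\,d\rho\,\gamma_\perp K_1(b\gamma_\perp)\Big\{i_0(P)+\frac{S^2}{2m^2}\Big[{}^3\!R\,\frac{i_1(P)}{P}+{}^3\!R_{zz}\,i_2(P)\Big]\Big\}.\tag{29}$$

The magnetic field has dropped out, although it enters the measure. So the Bohr–van Leeuwen theorem holds for $z_0$ of minimally coupled spinning particles in any static gravitational field.

For the Schwarzschild metric with horizon radius $r_g$, we have ${}^3\!R=0$ and ${}^3\!R_{zz}=-r_g/r^3$. The braces in (29) reduce to $i_0-(S^2r_g/2m^2r^3)\,i_2$. The condition $\alpha<1$ reads

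$$r^2\sqrt{1-r_g/r}>\frac{Sr_g}{2m}.$$

For $S/m\ll r_g$, it excludes a layer of proper thickness close to $S/m$ above the horizon, whatever the temperature.

Anti-de Sitter space of radius $L$ provides an independent test. In global coordinates with areal radius $Lp$, we have $|\xi|=\sqrt{1+p^2}$ and $dV=4\pi L^3p^2dp/\sqrt{1+p^2}$. Put $x=m/T$ and $\alpha_0=S/(mL)<1$. Then $b=x\sqrt{1+p^2}$ and $P=\alpha_0xp\rho$.

Here $G^{ij}=\delta^{ij}/L^2$ and $\boldsymbol c\cdot\boldsymbol s=S\gamma$, so $W=(1-\alpha_0^2)\gamma$. This is positive, and no energy cut is needed. We integrate over the whole space, using [16, formula 6.596.3]:

$$\int_0^\infty\frac{K_\nu\big(x\sqrt{1+p^2}\big)}{(1+p^2)^{\nu/2}}\,p^{2\mu+1}dp=\frac{2^\mu\,\Gamma(\mu+1)}{x^{\mu+1}}K_{\nu-\mu-1}(x),\qquad x>0,\ \mu>-1.\tag{30}$$

Expand $i_0(P)=\sum_lP^{2l}/(2l+1)!$. All terms are positive, so we may integrate term by term. The $\rho$ integral is (30) with $\nu=-1$ and $\mu=l$, and it gives $2^l\,l!\,b^{-l-1}K_{l+2}(b)$. The $p$ integral is (30) with $\nu=l+2$ and $\mu=l+\frac12$. Together they give

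$$4^l\,l!\,\Gamma(l+\tfrac32)\sqrt\pi\,x^{-2l-3}e^{-x}=\frac\pi2(2l+1)!\,x^{-2l-3}e^{-x}.$$

Consequently,

$$z_0=8\pi^3CL^3\,\frac{e^{-x}}{x^3}\,(1-\alpha_0^2)\sum_{l=0}^\infty\alpha_0^{2l}=(2s+1)\Big(\frac{TL}{\hbar}\Big)^3e^{-m/T}.\tag{31}$$

This is the classical limit of the character $(2s+1)e^{-m/T}(1-e^{-\hbar/TL})^{-3}$ of the massive representation of $SO(3,2)$ with lowest energy $m$ [17]. The curvature term of the measure cancels the spin–acceleration terms at every order. Without that term the agreement would fail at order $S^2$.

## 7. Comparison with results of Refs. [9, 11–13]

We first recover the slow-rotation theory of [9]. Put $\vartheta=\sigma/\theta$ and $\mathrm K_l=K_l(1/\theta)$. Expanding (23) and using (30), we obtain

$$z_0=4\pi C\mathcal V\theta\,\mathrm K_2\Big[1+v^2\frac{\mathrm K_3}{4\theta\mathrm K_2}+\vartheta^2\frac{\mathrm K_2+2\theta\mathrm K_3}{6\mathrm K_2}+O(\Omega^4)\Big].\tag{32}$$

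The spin term coincides with that of [9], so the polarizability found there is confirmed. The orbital term of [9] has $\mathrm K_3-2\theta\mathrm K_2$ in place of $\mathrm K_3$. Our coefficient gives the moment of inertia $(m\mathrm K_3/\mathrm K_2)R^2/2$ per particle. This is the enthalpy per particle times the mean value of $r^2$, as it must be for a spinless relativistic fluid. We conclude that the extra term in [9] should be removed.

For a hot gas, the expansion parameter is $\sigma=\theta\vartheta$, and smallness of $\vartheta$ alone is not enough. Consider a narrow cylinder, $v\to0$, and let $\theta\to\infty$ at fixed $\sigma<1$. After rescaling $\boldsymbol u$ by $\theta$, the radial integral at polar angle $\psi$ equals $2(1-\sigma^2\sin^2\psi)^{-2}$. The angular integration gives

$$z_0\sim4\pi C\mathcal V\theta^3\Big[\frac1{1-\sigma^2}+\frac{\arcsin\sigma}{\sigma(1-\sigma^2)^{3/2}}\Big].\tag{33}$$

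The ultra-relativistic factor $1+\frac43\sigma^2$ of [9] is the beginning of the Taylor series of this expression.

The function $\mathcal G$ is, up to normalization, the generating function of [10, 11]. Formula (20) reduces it to one integral for a general spin potential. The inequality $\alpha<1$ is the criterion of [12], evaluated on the thermal vorticity. What we add is its validity for the Gibbs state in external fields, and the singular behavior (25), (26) at its boundary.

In flat spacetime with $M=m$, formula (9) gives $W/\gamma=1-qS\,\boldsymbol B\cdot\boldsymbol c/(m^2\gamma)$. Up to the sign convention for the spin vector, this is the factor found in [13]. The terms containing the curvature, $\nabla M$ and $k$ extend that result to gravity and to the magnetic moment.

All our formulas refer to the classical model, whose natural domain is large spin. For spin $1/2$, the classical and quantum descriptions differ beyond second order in the polarization [18]. As in [9], the wall acts on the covariant position $x$. A wall acting on another center of the particle would define a different system.

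## 8. Conclusion

We have extended the generalized Maxwell–Jüttner distribution to all stationary gravitational and electromagnetic backgrounds. The invariant measure is given by (9) for any mass function. For minimal coupling, the partition function follows from one Bessel integral by (22), with no expansion in spin or rotation. In curved spacetime, this describes a positive equilibrium state up to the exponentially small error (15).

For the rotating cylinder without fields the solution is exact without any cut. It shows that spin lowers the limiting angular velocity and changes the type of singularity there. An axial magnetic field and an arbitrary magnetic moment require one more quadrature. We have not treated collisions or the back-reaction of the gas on the fields. The measure (9) and the density (22) are a starting point for both problems.
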